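\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,times}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\H{\mathbf{H}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tn}{tn}
\DeclareMathOperator{\area}{area}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip\labelsep{\bfseries #1}]}{\ $\square$\end{trivlist}}

\begin{document}
\title{A discrete uniformization theorem with prescribed curvature for open polyhedral surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theorem of Gu, Luo, Sun and Wu on prescribing discrete curvature is extended to open surfaces of any topological type. It is shown that every curvature function with finitely many negative values is realized, in every discrete conformal class, by a complete hyperbolic or a complete flat cone metric. We decide which case occurs and find all solutions. The finiteness assumption cannot be weakened to summability.
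\end{abstract}

\section{Introduction}
\subsection{Statement of results}

The classical uniformization theorem does not require compactness, and it has versions with prescribed cone angles on open surfaces, due to Heins \cite{heins} and Hulin--Troyanov \cite{ht}. For polyhedral surfaces, Gu, Luo, Sun and Wu \cite{glsw} proved that on a \emph{closed} surface all cone angles allowed by the Gauss--Bonnet formula are realized in each discrete conformal class, by a flat metric unique up to scaling. On open surfaces the corresponding problem has been solved when all target angles are $2\pi$ \cite{llrz}. The aim of this paper is to prescribe the angles on open surfaces, with infinitely many cone points allowed.

An \emph{open marked surface} $(S,V)$ is a connected non-compact surface without boundary, together with a closed discrete subset $V$ that accumulates at every end. The vertex set of any triangulation is an example. Put $\Sigma=S-V$. We consider flat (PL) and hyperbolic cone metrics $d$ on $S$ with cone points in $V$. The \emph{discrete curvature} is $K_d(v)=2\pi-\theta_v$, where $\theta_v$ is the cone angle.

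A complete cone metric $d$ has an associated hyperbolic surface $X(d)$, constructed in \S2. If $d$ has a Delaunay triangulation, $X(d)$ is the usual surface made of one ideal triangle for each triangle \cite{bps,glsw}. If $d$ has no cone points, it is the convex hull boundary used in \cite{lw,llrz}. See the appendix.

\begin{definition}
A discrete Riemann surface on $(S,V)$ is a complete hyperbolic metric $X$ on $\Sigma$ with a cusp at each point of $V$. A complete cone metric $d$ is in $X$ if $X(d)$ is isometric to $X$ by an isometry properly homotopic to the identity. The conformal structure of $X$, extended over $V$, is denoted by $\bar X$.
\end{definition}

Two features of flat metrics enter the statement. First, let $d$ be a complete PL metric whose curvature has finitely many negative values. By the theorems of Cohn-Vossen and Huber \cite{huber}, applied after smoothing the cone points,
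\begin{equation}\label{cv}
S\text{ has finite topological type and }\ \textstyle\sum_V K_d\le 2\pi\chi(S).
\end{equation}
If $U$ is an annular neighborhood of an end $e$, the \emph{end angle} $\alpha_e$ is the total geodesic curvature of $\partial(S-U)$ minus $\sum_{V\cap U}K_d$. Gauss--Bonnet gives $\sum\alpha_e=2\pi\chi(S)-\sum K_d$. Applying (\ref{cv}) to $U$ capped by a disk gives $\alpha_e\ge0$.

Second, the Voronoi cell of $v$ may contain infinite flat angular regions with apex $v$. The maximal ones, possibly of angle zero, are the \emph{sectors} at $v$. An \emph{exchange of sectors} changes their angles and keeps the sum at each vertex. It affects neither $X(d)$ nor $K_d$. For example, slit $(\C,\mathbb Z)$ along the two imaginary half-axes and insert two sectors of given total angle.

\begin{theorem}\label{main}
Let $X$ be a discrete Riemann surface on an open marked surface $(S,V)$, and let $K^*:V\to(-\infty,2\pi)$ be negative at only finitely many vertices. Consider the condition
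\begin{quote}
{\rm(E)} $\bar X$ is conformal to a closed surface with finitely many punctures, and $\sum_V K^*\le2\pi\chi(S)$.
\end{quote}

(a) If {\rm(E)} fails, then $X$ contains exactly one complete hyperbolic cone metric of curvature $K^*$, and no complete PL metric of curvature $K^*$.

(b) If {\rm(E)} holds, then $X$ contains no complete hyperbolic cone metric of curvature $K^*$. For any numbers $\alpha_e\ge0$ with $\sum\alpha_e=2\pi\chi(S)-\sum K^*$, it contains a complete PL metric with curvature $K^*$ and end angles $\alpha_e$. This metric is unique up to scaling and exchange of sectors. It is unique up to scaling if $K^*\ge0$ or if its Voronoi cells are compact.
\end{theorem}

Nothing is assumed about the genus, the ends, the vertex degrees or the shapes of triangles, and $\sum K^*$ may be $+\infty$. One would like to allow every $K^*$, or at least every summable $K^*$. This is impossible, however small the negative values are.

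\begin{theorem}\label{sharp}
Let $S$ be the plane and let $K^*:V\to(-\infty,2\pi)$ satisfy $\sum|K^*|<\infty$ and $\sum K^*=2\pi$. Then every discrete Riemann surface on $(S,V)$ contains a complete PL or hyperbolic cone metric of curvature $K^*$ if and only if $K^*$ is negative at only finitely many vertices.
\end{theorem}

The closed counterparts of theorem \ref{main} are in \cite{glsw} (flat) and \cite{gglsw} (hyperbolic). The closest result on open surfaces is the uniformization theorem of F.~Luo, Y.~Luo, Rao and Zhao \cite{llrz}, which corresponds to $K^*=0$. The polyhedral surfaces treated there have complete associated hyperbolic metrics, so theorem \ref{main} applies to all the open ones. That work combines the existence theorem of Luo--Wu \cite{lw}, the Liouville theorem of Luo--Luo--Rao \cite{llr}, and the Schwarz lemma of Zhao \cite{zhao} and of F.~Luo and Y.~Luo (see \cite{llrz}). These are theorems about convex sets in $\H^3$, and a metric with cone points does not give such a set. We work on $X$ itself and use none of them.

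Our main tool is the Voronoi decomposition of $X$ by horoballs, as in Bowditch--Epstein \cite{be}, through which cone angles become areas. A maximum principle based on these cells appears in Lin--Liu \cite[Proposition 6.3]{ll}. Several other ideas are borrowed. The barrier in \S3 follows Ahlfors \cite{ahl}. The functional in \S5.1 is modeled on semi-discrete optimal transport \cite{aha}, and lemma \ref{osc} was suggested by the stability inequalities of \cite{dm}. For the measure of rays in \S5.2, compare \cite{sst}. Extremal length was used in the existence problem in \cite{lw}.

\subsection{Notations and conventions}

Cone metrics are taken up to isometries properly homotopic to the identity on $\Sigma$. For $k\ge0$, a \emph{$k$-metric} is a complete cone metric of curvature $-k^2$ on $\Sigma$. Put $\sn r=\sinh(kr)/k$, $\cs r=\cosh kr$ and $\tn=\sn/\cs$, with $\sn r=r$ if $k=0$. We write $\theta^*=2\pi-K^*$. The set $N\subset V$ is finite, has at least three points, and contains the vertices of negative curvature. The letter $C$ denotes varying positive constants.

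The \emph{modulus} of a family of paths is the infimum of $\int g^2dA$ over all $g\ge0$ with $\int g\,ds\ge1$ on each path. We use two classical facts \cite{ci}. The paths joining the unit circle to a continuum of hyperbolic diameter at least $1$ in the unit disk have modulus bounded below by a positive constant (Gr\"otzsch). If $g\in L^2$ near a puncture, for any conformal metric, then $\int g\,ds\to0$ along some round circles shrinking to the puncture, which may be chosen to miss a given countable set.

\section{Cone metrics and horoball Voronoi cells}

In this section $V$ need not accumulate at the ends of $S$.

\subsection{The associated hyperbolic surface}

Let $d$ be a $k$-metric and $r$ the distance to $V$. For a direction $\beta\in\R/\theta_v\mathbb Z$ at $v$, let $R(\beta)\in(0,\infty]$ be the time up to which the geodesic in that direction realizes $r$. The Voronoi cell $P_v$ is the region $\{r\le R(\beta)\}$ in the model cone of angle $\theta_v$. The surface $S$ is a locally finite gluing of these cells along geodesic sides. Put
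\[
p(\beta)=\frac1{\tn R(\beta)},\qquad x(\beta)=\int_0^\beta p,\qquad y=\frac1{\sn r},\qquad L_v=x(\theta_v).
\]
The map $h(r,\beta)=(x,y)$ sends $P_v-\{v\}$ onto a region $Q_v=\{y\ge Y_v(x)\}$ in the upper half-plane modulo $x\mapsto x+L_v$. Here $Y_v=1/\sn R$, so $p^2=k^2+Y_v^2$. The map $h$ is a homeomorphism, except that for $k=0$ it collapses each sector to a vertical line.

Consider a side of $P_v$. It lies on the bisector of a geodesic chord from $v$ to a vertex $j$, of length $l$ and direction $\beta_j$, where $|\beta-\beta_j|<\pi/2$ along the side. This chord lies in the immersed disk of radius $r$ about any point of the side, so its interior misses $V$. Put $a_j=1/\sn(l/2)$ and $\zeta_j=e^{i\beta_j}/\tn(l/2)$. Then $|\zeta_j|^2=k^2+a_j^2$.

\begin{lemma}\label{side}
The map $h$ takes the side to an arc of a semicircle $(x-x_j)^2+y^2=a_j^2$. It preserves the angle $\varphi$ between the side and the radial direction, and multiplies arc length by $1/\tn r$. Along the side,
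\begin{equation}\label{zeta}
p(\beta)=\mathrm{Re}(\zeta_je^{-i\beta}),\qquad x(\beta)-x_j=-\mathrm{Im}(\zeta_je^{-i\beta}).
\end{equation}
\end{lemma}
\begin{proof}
We have $dr=\cos\varphi\,ds$, $\sn r\,d\beta=\sin\varphi\,ds$ and $\sn r\sin\varphi=\sn(l/2)$. Hence
\[
(dx,-dy)=\frac{\cs r}{\sn^2r}(\sin\varphi,\cos\varphi)\,ds,\qquad y=a_j\sin\varphi .
\]
This proves the first two sentences. The first formula in (\ref{zeta}) is the right triangle identity $\tn(l/2)=\tn R\cos(\beta-\beta_j)$, and the second is its integral.
\end{proof}

By the lemma, the $Q_v$ glue isometrically in the same pattern as the $P_v$, with total angle $2\pi$ at each corner. The resulting hyperbolic surface is $X(d)$. We identify it with $\Sigma$, up to proper homotopy, by $h$. On $X(d)$ define
\[
f=\ln\sn r=-\ln y,\qquad \tau=\tn r=e^f(1+k^2e^{2f})^{-1/2}.
\]
Both $f$ and $\ln\tau$ are $1$-Lipschitz. Since $r\le R$, the hyperbolic metric $g_X$ satisfies
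\begin{equation}\label{short}
h^*(\tau^2g_X)=dr^2+\Big(\frac{\tn r}{\tn R}\Big)^2\sn^2r\,d\beta^2\ \le\ dr^2+\sn^2r\,d\beta^2 .
\end{equation}
The right side is the metric $d$. Scaling $d$ does not change $X(d)$.

\subsection{Distortion}

Inequality (\ref{short}) has a converse at unit scale. Let $d$ be a $k$-metric in $X$.

\begin{lemma}\label{dist}
Lift $h$ to the universal covers. For each $\xi\in\H^2$, the preimage of the ball $B(\xi,1)$ has $d$-diameter at most $C\tau(\xi)$, where $C$ is absolute.
\end{lemma}
\begin{proof}
Put $\rho=e^{f(\xi)}$. If $k>0$, then $h^{-1}$ is $1/k$-Lipschitz by the equality in (\ref{short}). This settles the case $k\rho\ge1$. In the other case $\rho\le\sqrt2\,\tau(\xi)$, so it suffices to bound the diameter by $C\rho$.

We have $|\nabla f|=1$ and $\Delta f=dA-\mu$, where $\mu$ is the measure $2\sin\varphi\,ds$ on the sides. By the divergence theorem, $\mu(B(\xi,2))\le C$. By the coarea inequality, some circle about $\xi$ of radius in $(1,2)$ misses the corners, is transverse to the sides, and has $\sum\sin\varphi\le C$ over its crossings. At a crossing, the apexes of the two cells are joined by a chord of length
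\[
l\le2\sn(l/2)=2e^f\sin\varphi\le C\rho\sin\varphi .
\]
So the apexes of all cells meeting the circle are within $C\rho$ of each other, in the metric completion of the cover. A cell meeting $B(\xi,1)$ is connected and unbounded, so it meets the circle. Finally, each point of the preimage is within $r\le e\rho$ of its apex.
\end{proof}

Fix a Borel right inverse of $h$, and use it to regard functions on $\Sigma$ as functions on $X$. We do the same on covering spaces.

\begin{lemma}\label{mod}
Let $t\ge0$ be $1$-Lipschitz on a covering space of $(\Sigma,d)$. Suppose $\tau\le t+a$ with $a>0$, and that $\{t\le\lambda\}$ has $d$-area at most $\Lambda\lambda^2$ for $a\le\lambda\le b$. If $b/a\ge C$, then the paths from $\{t\le a\}$ to $\{t\ge b\}$ in the corresponding cover of $X$ have modulus at most $C\Lambda/\ln(b/a)$. Here $C$ is absolute.
\end{lemma}
\begin{proof}
Let $g=\tau/(t+a)$ where $t<b$, and $g=0$ elsewhere. By (\ref{short}),
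\[
\int g^2dA_X\le\int_{t<b}(t+a)^{-2}dA_d\le C\Lambda\ln(b/a).
\]
On an arc of $X$-length at most $1$, lemma \ref{dist} shows that $t+a$ varies by a bounded factor. It then shows that the oscillation of $\ln(t+a)$ is at most $C\min\tau/(t+a)\le C$. Cut a path of the family into unit arcs, and sum up to the first arc that meets $\{t\ge b\}$. This gives $\int g\,ds\ge C^{-1}\ln(b/a)-C$.
\end{proof}

\subsection{Complete weights}

Let $b_v$ be the signed distance in $X$ to the embedded horocycle of length $1$ at $v$, negative inside the cusp. For $u:V\to\R$ put $f_u=\inf_v(b_v+u_v)$. We call $u$ a \emph{complete weight} if $f_u$ is finite and $\int e^{f_u}ds=\infty$ along every path in $X$ that diverges in $S$.

For a complete weight, $b_v(\xi)+u_v\le M$ holds for only finitely many $v$, given $\xi$ and $M$. Otherwise the minimizing rays from $\xi$ to these cusps subconverge to a minimizing ray on which $f_u\le M-s$ at time $s$. A minimizing geodesic cannot go deep into a cusp and return. So the limit ray diverges in $S$, a contradiction.

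Thus on $\H^2$ the function $f_u$ is locally a minimum of finitely many Busemann functions, one for each lifted cusp. Put a lift of $v$ at $\infty$, with Busemann function $-\ln y$, so that the period is $e^{-u_v}$. The \emph{cell} of $v$ is the set where this function is least, modulo the period. It is $\{y\ge Y_v(x)\}$, where
\begin{equation}\label{Y}
Y_v(x)^2=\max\Big\{0,\ \sup_j\big(a_j^2-(x-x_j)^2\big)\Big\}.
\end{equation}
Here $j$ runs over the other lifted cusps, located at $x_j$, and $a_j^2$ is $e^{u_v-u_j}$ times a constant when the coordinates are held fixed.

\begin{theorem}\label{dict}
(a) If $d$ is a $k$-metric in $X$, then $u_v=-\ln L_v$ is a complete weight, $f=f_u$, and the cells of $u$ are the $Q_v$. We call $u$ the weight of $d$.

(b) For $k>0$, each complete weight is the weight of a unique $k$-metric in $X$, and
\begin{equation}\label{angle}
\theta_v=\int_0^{L_v}\frac{dx}{\sqrt{k^2+Y_v^2}}=\int_{Q_v}(1+k^2e^{2f})^{-3/2}dA .
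\end{equation}

(c) Let $u$ be a complete weight whose cells have finite area. Then $Y_v$ has at most $\area(Q_v)/\pi$ zeros. The $0$-metrics with weight $u$ correspond to the choices of a sector angle in $[0,\infty)$ at each zero, and
\begin{equation}\label{angle0}
\theta_v=\area(Q_v)+(\text{sum of the sector angles at }v).
\end{equation}
\end{theorem}
\begin{proof}
(a) The function $f$ is $1$-Lipschitz and equals $b_v+u_v$ near $v$, so $f\le f_u$. Following a vertical line of $Q_v$ upward shows $f\ge b_v+u_v$ on $Q_v$. By lemma \ref{dist}, a divergent path with $\int e^fds<\infty$ would give a divergent path of finite $d$-length.

(b), (c) A cell is convex, so it contains an ideal triangle between any two consecutive zeros of $Y_v$. Also $\area(Q_v)=\int dx/Y_v$, so the zero set is null if the area is finite. This bounds the number of zeros.

Now reverse the construction of \S2.1. Put $\sn r=1/y$ and $d\beta=dx/\sqrt{k^2+Y_v^2}$, adding for $k=0$ the chosen atoms at the zeros. These formulas are forced. By the computation in lemma \ref{side}, the resulting regions have geodesic sides and glue to a cone metric. A divergent path of finite length would have $\int\tau\,ds<\infty$ in $X$, by (\ref{short}). As $X$ is complete and $\ln\tau$ is Lipschitz, $\tau\to0$ along it. Then $\int e^fds<\infty$, which is excluded. So the metric is complete. The function $r$ is $1$-Lipschitz and is realized by radial segments, so the regions are its Voronoi cells. The second equality in (\ref{angle}) follows by integrating in $y$.
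\end{proof}

\section{A discrete Schwarz lemma}

\begin{theorem}\label{schwarz}
Let $d$ be a $k$-metric and $d'$ a $1$-metric in $X$, with weights $u,u'$. Suppose $K_d\ge0$ outside $N$, and $K_{d'}\le K_d$ outside a finite set $A$. Then $q=e^{u-u'}$ satisfies
\[
\inf_Vq\ge\min\{1/k,\ \min_Aq\},
\]
where $1/0$ and the minimum over the empty set are $+\infty$.
\end{theorem}
\begin{proof}
Suppose not. Let $t$ be the $d$-distance to $N$ and $\psi=2\sn^2(t/2)$. Since $d$ is complete, $q+\epsilon\psi$ attains its minimum over $V$ at some $v$. As $\epsilon\to0$, we have $q_v\to\inf q$ and $\epsilon\psi_v\to0$. Hence $\epsilon\cs t_v\to0$ and $\epsilon\sn t_v\to0$. Put $\sigma=\epsilon\sn t_v/q_v$. For small $\epsilon$ we get $v\notin A$ and
\begin{equation}\label{room}
q_v^{-2}>k^2+2\epsilon\cs t_v/q_v+\sigma^2,\qquad q_v^{-1}>k+\sigma .
\end{equation}
If $v\in N$, then $\sigma=0$. Otherwise $\theta_v\le2\pi$, and we let $\beta=0$ be the direction of a shortest path to $N$. In both cases $\beta$ will range over $[-\theta_v/2,\theta_v/2]$.

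Take $\beta$ with $R(\beta)<\infty$, and the chord from $v$ to $j$ dual to a side met in that direction. We claim that
\begin{equation}\label{hinge}
\psi_j\le\psi_v+2\cs t_v\sn^2(l/2)-\sn t_v\sn l\cos\beta_j .
\end{equation}
A shortest path from an interior point of the chord to $N$ passes through no singular point, since the cone angles outside $N$ are at most $2\pi$. Varying this path shows that $\psi''\le1+k^2\psi$ along the chord, in the sense of upper support functions. If $v\notin N$, then $\psi'(0)\le-\sn t_v\cos\angle$, where $\angle\le\pi$ is the angle between the directions $\beta_j$ and $0$. For $|\beta_j|\le\pi$ we have $\angle\le|\beta_j|$. Otherwise $\pi<|\beta_j|<(\theta_v+\pi)/2<\theta_v$, and $\angle\le\theta_v-|\beta_j|\le2\pi-|\beta_j|$. So $\psi'(0)\le-\sn t_v\cos\beta_j$, and this also holds for $v\in N$. Integrating the differential inequality gives (\ref{hinge}).

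Since $q_j\ge q_v-\epsilon(\psi_j-\psi_v)$, inequalities (\ref{hinge}) and (\ref{room}) give
\begin{equation}\label{shift}
q_v^{-2}+a_j^2\frac{q_j}{q_v}\ \ge\ q_v^{-2}+|\zeta_j|^2-k^2-\frac{2\epsilon\cs t_v}{q_v}+2\sigma\,\mathrm{Re}\,\zeta_j\ >\ |\zeta_j+\sigma|^2 .
\end{equation}
In the coordinates of $Q_v$, the cell of $v$ for $u'$ is $\{y\ge\tilde Y\}$, where $\tilde Y$ is given by (\ref{Y}) with $a_j^2q_j/q_v$ in place of $a_j^2$. Its own coordinates are $q_v$ times these. So by (\ref{angle}),
\[
\theta_v'=\int_0^{L_v}\frac{dx}{\tilde p(x)},\qquad \tilde p=(q_v^{-2}+\tilde Y^2)^{1/2}.
\]
Put $\tilde x(\beta)=x(\beta)+\sigma\sin\beta$. By (\ref{zeta}), the number $(\zeta_j+\sigma)e^{-i\beta}$ has real part $p+\sigma\cos\beta$ and imaginary part $x_j-\tilde x$. Thus (\ref{shift}) yields
\[
\tilde p(\tilde x(\beta))>p(\beta)+\sigma\cos\beta=\frac{d\tilde x}{d\beta}.
\]
If $R(\beta)=\infty$, then $p=k$ and the same inequality follows from (\ref{room}). The total increment of $\tilde x$ is $L_v+2\sigma\sin(\theta_v/2)\ge L_v$. Therefore $\theta'_v\le\int d\tilde x/\tilde p(\tilde x)<\theta_v$. This contradicts $v\notin A$.
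\end{proof}

\section{Compactness}

\begin{theorem}\label{cpt}
Let $V_1\subset V_2\subset\cdots$ exhaust $V$, and let $d_n$ be a $k_n$-metric on $(\Sigma\cup V_n,V_n)$ in $X$. Suppose $K_{d_n}\ge0$ outside $N$, and $K_{d_n}(v)=K^*(v)$ for each $v$ once $n$ is large. Then for some $k\ge0$ there is a $k$-metric $d$ on $(S,V)$ in $X$ of curvature $K^*$.

If all $d_n$ are flat, then $d$ can be taken flat, so that along a subsequence the total geodesic curvature of each two-sided simple loop in $\Sigma$ converges to its value in $d$.
\end{theorem}
\begin{proof}
Let $u^n$ be the weights and $f_n=f_{u^n}$. Scale so that $u^n_{v_0}=0$ at a fixed vertex. Since $L_v\ge k_n\theta_v$, the $k_n$ are bounded. The mean of $p$ is $L_v/\theta_v$ and $Y_v\le p$. So for large $n$ the cell of $v$ meets the embedded horocycle of length $\min(1,\theta^*_v)$, at a point where $f_n=u^n_v+\ln\min(1,\theta_v^*)$. The $f_n$ are $1$-Lipschitz. After passing to a subsequence, we therefore have $k_n\to k$, $u^n\to u$ pointwise, and $f_n\to f\le f_u$ locally uniformly.

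\medskip\noindent{\bf Claim.} $\int e^fds=\infty$ along every path in $X$ that diverges in $S$.

\medskip
The surface $\bar X-N$ is conformally covered by the unit disk. Fix a compact neighborhood $U$ of $N$. A divergent path contains infinitely many disjoint compact subarcs $\gamma$ outside $U$, each of $X$-length at least $1$ and of diameter at least $1$ in the Poincar\'e metric of $\bar X-N$. It suffices to bound $\epsilon=\int_\gamma e^{f_n}ds$ from below, independently of $\gamma$ and of large $n$.

By (\ref{short}), the $d_n$-distance from $N$ to the points lying over $X-U$ is at least some fixed $2b>0$. Lift $\gamma$ and $d_n$ to the cover, and let $t$ be the $d_n$-distance from the initial point of $\gamma$. By lemma \ref{dist}, both $t$ and $\tau$ are at most $a=C\epsilon$ on $\gamma$. Since $\tau$ is $1$-Lipschitz for $d_n$, we have $\tau\le t+a$ everywhere.

The ball $\{t\le b\}$ is relatively compact in the disk and contains no cone angle greater than $2\pi$. Polar coordinates then give $\area\{t\le\lambda\}\le\Lambda\lambda^2$ for $\lambda\le b$, with $\Lambda$ independent of $n$ and $\gamma$. Paths through lifts of $V$ have modulus zero. So by lemma \ref{mod}, either $b/a\le C$, or the paths from $\gamma$ to the unit circle have modulus at most $C\Lambda/\ln(b/a)$. By Gr\"otzsch's bound, $b/a$ is bounded in either case. The claim follows.

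\medskip
Thus $u$ is complete. Moreover, given $\xi$ and $M$, there is one finite set containing all $v$ with $b_v(\xi)+u_v^n\le M$ for all $n$. Otherwise, as in \S2.3, we would get a divergent ray on which $f\le M-s$. It follows that $f=f_u$, and that $Y_v^n\to Y_v$ uniformly once the periods are normalized.

The measures $d\beta_n$ at $v$ have mass $\theta_v^*$. If $k>0$, they converge to $dx/\sqrt{k^2+Y_v^2}$, and theorem \ref{dict}(b) gives $d$. If $k=0$, Fatou's lemma gives $\area(Q_v)\le\theta^*_v$. Along a further subsequence, $d\beta_n$ converges weakly to $dx/Y_v$ plus atoms at the finitely many zeros of $Y_v$. Take these atoms as the sector angles in theorem \ref{dict}(c).

For the last statement, represent the loop by a fixed curve transverse to the sides, and measure its turning against the radial direction. Its total geodesic curvature is the sum of the increments of $\beta$ between crossings, the jumps of the radial direction at the crossings, and a fixed multiple of $2\pi$. The jumps are determined by $\varphi$, and crossings occur where $Y_v>0$. So all the terms converge.
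\end{proof}

\section{A proof of the main theorem}

We find a solution in \S5.1 and determine its geometry in \S5.2. The flat solutions are classified in \S5.3.

\subsection{Existence}

Let $W\subset V$ be finite and non-empty. Every $u\in\R^W$ is a complete weight on $(\Sigma\cup W,W)$, since $f_u$ is bounded below away from $W$. Define
\[
\mathcal E(u)=\int_XM(f_u)\,dA+\sum_{v\in W}\theta^*_vu_v,\qquad M(s)=\int_s^\infty(1+e^{2t})^{-3/2}dt .
\]
The integral is at most $\sum_WL_v\int_\R M(s)e^sds<\infty$. By dominated convergence and (\ref{angle}) with $k=1$, we have $\partial\mathcal E/\partial u_v=\theta_v^*-\theta_v$.

Let $\Theta=\sum_W\theta^*_v$ and $m=\min u$. As $X$ has infinitely many cusps, it contains a compact set of area $2\Theta$. Using $M(s)\ge\max(0,-s-C)$ on this set, we obtain
\[
\mathcal E(u)\ge\Theta|m|+\sum_W\theta_v^*(u_v-m)-C .
\]
So $\mathcal E$ has a minimum. It gives a $1$-metric on $(\Sigma\cup W,W)$ with angles $\theta^*|_W$.

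Let $W$ exhaust $V$ and apply theorem \ref{cpt}. After scaling, we get a $0$-metric or a $1$-metric in $X$ of curvature $K^*$. By theorem \ref{schwarz} with $A=\emptyset$, the two kinds cannot both exist. By the same theorem, two such $1$-metrics have the same weight, so they coincide.

\subsection{The solution is flat if and only if (E) holds}

Let $d$ be the solution, $t$ the distance to $N$, and $\Theta=\sum_N\theta_v^*$. The surface is covered by the minimizing geodesics from $N$, which pass through no singular points.

Suppose $d$ is flat. Then (\ref{cv}) holds. Also $\tau\le t$ and $\area\{t\le\lambda\}\le\Theta\lambda^2/2$. Letting $b\to\infty$ in lemma \ref{mod}, we see that the paths from any compact set to infinity in $\bar X$ have modulus zero. So every end is a puncture, and (E) holds.

Now suppose that $d$ is hyperbolic and (E) holds. For large generic $T$, let $\Omega$ be the union of $\{t\le T\}$ with the relatively compact components of its complement. Then $N\subset\Omega$ and $\chi(\Omega)=\chi(S)$. The boundary of $\Omega$ consists of circular arcs of radius $T$ meeting at reentrant corners. Let $m_T$ be the measure of the directions at $N$ of shortest paths to $\partial\Omega$. Since $\sum_{V\cap\Omega}K^*\le2\pi\chi(\Omega)$, Gauss--Bonnet gives
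\[
m_T\cosh T\ \ge\ \area(\Omega)\ \ge\ m_T(\cosh T-1)+c\,(\Theta-m_T).
\]
The last term counts the area swept by the other directions in fixed small disks about $N$, so $c>0$ is independent of $T$. Hence $m_T\ge c\Theta/(1+c)$. It follows that the directions which minimize $t$ forever have positive measure. Choose a set of these rays, of measure $m>0$, that tend to one end and meet no further vertex.

Let $\gamma$ be a small round circle about this end in $\bar X$, missing $V$. Take $n$ so that $\gamma^n$ has $X$-length at least $1$, and cut $\gamma^n$ into arcs of length between $1/2$ and $1$. Since $\tau\le1$, lemma \ref{dist} gives a loop $\Gamma$ in $(\Sigma,d)$, homotopic to $\gamma^n$ and far from $N$, with
\[
\int_\Gamma\frac{ds}{\sinh t}\le Cn\int_\gamma\tau e^{-t}ds .
\]
The loop $\Gamma$ crosses each chosen ray at least $n$ times, so the left side is at least $nm$. Thus $\int_\gamma\tau e^{-t}ds\ge m/C$ for all such $\gamma$. But by (\ref{short}),
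\[
\int_X\tau^2e^{-2t}dA\le\Theta\int_0^\infty e^{-2t}\sinh t\,dt<\infty .
\]
This is impossible at a puncture. Part (a) and the first sentence of part (b) are proved.

It remains to realize given end angles $\alpha_e$ under (E). Here $K^*(v)\to0$ as $v\to\infty$. Define $K_n:V\to(-\infty,2\pi)$ by adding to $K^*$ non-negative amounts of total $\alpha_e$ at finitely many vertices near each end $e$, these vertices tending to $e$ as $n\to\infty$. Then $\sum K_n=2\pi\chi(S)$. So $X$ contains a $0$-metric $d_n$ of curvature $K_n$, and its end angles all vanish. For a fixed annular neighborhood $U$ of $e$ and large $n$, the loop $\partial(S-U)$ thus has total geodesic curvature $\sum_{V\cap U}K^*+\alpha_e$ in $d_n$. Theorem \ref{cpt} gives the required metric.

\subsection{Uniqueness of the flat metric}

Let $d,d'$ be $0$-metrics in $X$ with curvature $K^*$ and the same end angles. Put $w=u-u'$ and $F=f-f'$. The function $F$ is $2$-Lipschitz on $X$ and equals $w_v$ near $v$, so it extends continuously to $S$. Since $f$ and $f'$ decrease at unit rate along the upward verticals of their own cells,
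\begin{equation}\label{mono}
F\text{ is non-increasing upward in }Q_v\text{ and non-decreasing upward in }Q_v' .
\end{equation}
Extend $w$ to almost all of $X$ by $w=w_v$ on $Q_v$. Then $w\le F$. We will show that $F$ is constant.

\begin{lemma}\label{flux}
For $c\notin w(V)$, the weight $u^c=\min(u,u'+c)$ is complete, and
\[
\area\{w<c<F\}\le2\pi\chi(S)-\textstyle\sum K^*.
\]
\end{lemma}
\begin{proof}
Increase $K^*$ at finitely many vertices so that its sum exceeds $2\pi\chi(S)$. Let $u^0$ be the weight of the $1$-metric with this curvature, given by part (a). By theorem \ref{schwarz}, both $u-u^0$ and $u'-u^0$ are bounded below. Hence so is $u^c-u^0$, and $u^c$ is complete.

We have $f_{u^c}=\min(f,f'+c)$. The cell of $v$ for $u^c$ is $Q_v\cap\{F\le c\}$ if $w_v<c$, and $Q'_v\cap\{F\ge c\}$ if $w_v>c$. Take the $0$-metric with weight $u^c$ and all sector angles zero. By (\ref{angle0}), its curvature is at least $K^*$ at every vertex, and the total excess is at least $\area\{w<c<F\}$. Now apply (\ref{cv}).
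\end{proof}

Fix $c_1<c_2$, and let $\Phi$ be the nearest point projection of $\R$ to $[c_1,c_2]$. Put $G=\Phi(F)$ and $D=G-\Phi(w)\ge0$. Integrating lemma \ref{flux} over $c\in[c_1,c_2]$ gives $\int_XD\,dA<\infty$. Lift these functions to $\H^2$, and let $\omega(\xi)$ be the oscillation of $G$ on $B(\xi,1)$.

\begin{lemma}\label{osc}
$\omega(\xi)^2\le C\int_{B(\xi,2)}D\,dA$. Consequently $\omega\in L^2(X)$.
\end{lemma}
\begin{proof}
Take a circle about $\xi$ of radius in $(1,2)$, with arc length parameter $s$. By (\ref{mono}), the oscillation of $G$ on it is at least $\omega=\omega(\xi)$. Let $H_s\ge f$ be the Busemann function of the cell of $u$ containing the point $s$. For $\eta>0$ put $e(s)=H_s(s+\eta)-f(s+\eta)$. Busemann functions have uniformly bounded second derivatives along the circle. So for almost all $s$,
\[
0\le e(s)\le f(s)+\eta\,\frac{df}{ds}(s)-f(s+\eta)+C\eta^2 .
\]
By periodicity, $\oint e\,ds\le C\eta^2$.

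The function $H_s-w(s)$ is one of the Busemann functions of $u'$, so it is at least $f'$. Hence $w(s)\le F(s+\eta)+e(s)$, and
\[
D(s)\ge G(s)-G(s+\eta)-e(s).
\]
Integrate from a maximum point of $G$ to a minimum point. As $G$ is $2$-Lipschitz and $D\ge0$, we get $\oint D\,ds\ge\eta\omega-C\eta^2$. Choose $\eta=\omega/2C$ and integrate over the radius. This proves the inequality. Integrating it over $\xi\in X$ gives $\int_X\omega^2\le C\int_XD$.
\end{proof}

\begin{lemma}\label{lim}
$F$ has a limit in $[-\infty,\infty]$ at each end of $S$.
\end{lemma}
\begin{proof}
We first show that no component $U$ of a set $\{F>c\}$ is relatively compact in $S$. Suppose one is, and let $A=V\cap U$. By (\ref{mono}), with the cusps filled in,
\[
\textstyle\bigcup_AQ_v\subset U\subset\bigcup_AQ_v' .
\]
The left side is compact, so its area is $\sum_A\theta_v^*$ by (\ref{angle0}). The open set $U$ is not compact and therefore has larger area. But the right side has area at most $\sum_A\theta^*_v$, a contradiction. By symmetry the same holds for $\{F<c\}$. Thus $F$ obeys the maximum and minimum principles.

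Suppose $\liminf F<c_1<c_2<\limsup F$ at an end. The end is a puncture, so by lemma \ref{osc} there are circles $\gamma_n$ shrinking to it with $I_n=\int_{\gamma_n}\omega\,ds\to0$. Let $\ell$ be the $X$-length of $\gamma_n$. The oscillation of $G$ on $\gamma_n$ is at most $2I_n$ if $\ell\ge1$, and at most $\min(2\ell,I_n/\ell)$ otherwise. So it tends to zero. Hence $F<c_2$ on infinitely many $\gamma_n$, or $F>c_1$ on infinitely many. The maximum or minimum principle between these circles gives a contradiction.
\end{proof}

Suppose $F$ is not constant. Choose $c$ in the interior of its range, different from all $w_v$ and from the limits at the ends. Then $Z=\{F=c\}$ is compact. Let $\hat d$ be the $0$-metric with weight $u^c$ in which each vertical line of a cell keeps the sector angle it had in $d$ (if $w_v<c$) or in $d'$ (if $w_v>c$).

In passing from $Q_v$ or $Q_v'$ to the new cell, only verticals that meet $Z$ are shortened, and their remaining parts lie in a compact subset of $S$. So near each end $\hat d$ is isometric to $d$ or to $e^cd'$. It therefore has the same end angles as $d$, and hence the same total curvature.

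On the other hand, $K_{\hat d}\ge K^*$, with total excess at least $\area\{w<c<F\}$. Take a boundary point of $\{F>c\}$. Each $Q_v$ containing it has $w_v<c$, so $w<c$ near it. The area is thus positive, a contradiction.

So $F$ is constant, and $u=u'$ after scaling. By theorem \ref{dict}(c), $d$ and $d'$ differ by an exchange of sectors. A non-trivial exchange at $v$ needs two zeros of $Y_v$ and a positive sector angle. This forces a non-compact cell and $\theta_v^*>\area(Q_v)\ge2\pi$. Theorem \ref{main} is proved. $\square$

\section{Infinitely many negative curvatures}

\begin{proof}[Proof of theorem \ref{sharp}]
One direction follows from theorem \ref{main}. Suppose $K^*$ has infinitely many negative values. Enumerate $V=\{v_0,v_1,\dots\}$ so that $\sum_{j>n_i}K^*(v_j)=-\delta_i<0$ for some $1<n_1<n_2<\cdots$. To do so, hold back one negative vertex at each stage, and list other vertices until the remaining positive curvature is too small to cancel it.

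Glue pairs of pants to form $X$, so that a closed geodesic $\gamma_n$ of length $e^{-m_n}$ encloses $v_0,\dots,v_n$ for each $n\ge1$. Take $m_n=0$ unless $n$ is some $n_i$. The numbers $m_{n_i}\ge n_i^2$ are chosen below. Let $\xi_n$ be a point on the horocycle of length $1$ at $v_n$. The standard collar of $\gamma_n$ has half-width $m_n+O(1)$, and its two boundary curves lie within bounded distance of $\xi_n$ and $\xi_{n+1}$. In particular $X$ is complete. The area inside $\gamma_n$ is $2\pi n$, while
\begin{equation}\label{count}
\sum_{j\le n}\theta^*_{v_j}=2\pi n+\sum_{j>n}K^*(v_j).
\end{equation}

Consider any complete weight on $X$. Suppose a set of area $\delta$ on one side of $\gamma_n$ lies in cells of vertices on the other side. Write $\{\xi^-,\xi^+\}=\{\xi_n,\xi_{n+1}\}$, with $\xi^-$ on the first side. Then
\begin{equation}\label{drop}
f(\xi^+)\le f(\xi^-)-2m_n+C(\delta).
\end{equation}
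This is clear if $m_n$ is bounded in terms of $\delta$. Otherwise, note that the points within $m_n-C(\delta)$ of $\gamma_n$ have area less than $\delta$. So some upward vertical passes within $C(\delta)$ of $\xi^-$ and then crosses the collar, and $f$ decreases at unit rate along it. This gives (\ref{drop}). Since $f$ is $1$-Lipschitz, it follows that $\int e^fds\le C(\delta)e^{f(\xi^-)}$ along a shortest path from $\xi^-$ to $\xi^+$.

Suppose $X$ contains a $0$-metric of curvature $K^*$. By (\ref{angle0}) and (\ref{count}), inequality (\ref{drop}) holds for $n=n_i$ with $\delta=\delta_i$ and $\xi^-=\xi_n$. For all other $n$, the points $\xi_n$ and $\xi_{n+1}$ are a bounded distance apart. Choose $m_{n_i}$ large in terms of $i$, $\delta_i$, $\delta_{i+1}$ and $n_{i+1}$. Then $f(\xi_{n_i})$ decreases with $i$, and the broken geodesic from $\xi_{n_i+1}$ to $\xi_{n_{i+1}+1}$ through the $\xi_n$ has $\int e^fds\le2^{-i}e^{f(\xi_{n_1})}$. This contradicts theorem \ref{dict}(a).

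Suppose $X$ contains a $1$-metric of curvature $K^*$. By (\ref{angle}), $\area(Q_v)>\theta^*_v$ for every $v$. By (\ref{count}), there is then a fixed $\delta>0$ such that (\ref{drop}) holds with $\xi^-=\xi_{n+1}$ for all large $n$. As $m_{n_i}\ge n_i^2$, the values $f(\xi_n)$ are unbounded above. But $f(\xi_n)\le-\ln L_{v_n}\le-\ln\theta^*_{v_n}$, which is bounded.
\end{proof}

\section{A Conjecture}

The theorem of \cite{glsw} also asserts that the discrete Yamabe flow with surgery converges. We have not extended that part. We conjecture that in case (a) of theorem \ref{main}, the flow $du_v/dt=K^*(v)-K(v)$, started at a $1$-metric in $X$ whose curvature has finitely many negative values, has a unique solution by complete weights, and that it converges pointwise to the metric of the theorem.

\section*{Appendix: Comparison with the earlier definitions}

Let $d$ be a $k$-metric with $k\in\{0,1\}$. The literature attaches a hyperbolic surface $X^*$ to $d$ in two situations.

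(i) If $d$ has a Delaunay triangulation with compact circumdisks, view each triangle in $\C$ or in the unit disk, inside $\partial\H^3$. Replace it by the ideal triangle with the same vertices, and glue these \cite{bps,glsw,llrz}.

(ii) If $d$ has no cone points, its universal cover $M$ is $\C$ or the unit disk. Let $\tilde V\subset M$ be the preimage of $V$. Then $X^*$ is the boundary of the convex hull of $\tilde V\cup(\partial\H^3-M)$, doubled if the hull is planar, modulo deck transformations \cite{lw,llrz}.

We check that $X(d)=X^*$ in both. Project $X^*$ to $S$, vertically if $k=0$, and orthogonally to the plane spanned by the unit circle if $k=1$. This multiplies lengths by at most $H$, where $H$ is the Euclidean height, respectively $1/\cosh$ of the distance to that plane. The function $\ln H$ is $1$-Lipschitz. So in (i) a path of finite length projects to a path converging in $\Sigma$, and $X^*$ is complete. In (ii) it is complete because the hull is closed.

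Near $v$ use the M\"obius coordinate $\zeta=e^{i\beta}/\tn(r/2)$, which sends $v$ to $\infty$. The maximal empty disk through $v$ in the direction $\beta$ becomes the half-plane $\mathrm{Re}(\zeta e^{-i\beta})>p(\beta)$. Hence the cusp of $X^*$ at $v$ is the vertical cylinder over the convex curve with support function $p$. Arc length on this curve, at the support point, is $x(\beta)+p'(\beta)$. It has period $L_v$, and by (\ref{zeta}) it equals $x_j$ at the corner $\zeta_j$. With arc length and height as coordinates, $Q_v$ lies in the cyclic cover of $X^*$ given by this cusp. So $Q_v$ maps to $X^*$ by a local isometry.

The side dual to $j$ goes to the geodesic perpendicular to the edge $vj$ of $X^*$ at height $a_j=(|\zeta_j|^2-k^2)^{1/2}$. That point of the edge is fixed by the reflection of the model plane exchanging $v$ and $j$. So the maps of adjacent cells agree, and we obtain a local isometry $X(d)\to X^*$.

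Deep in each cusp $H\le C/y$, with $C$ absolute. Since $\ln H$ is $1$-Lipschitz, this holds on all of $Q_v$. So the upward vertical from a point of $Q_v$ projects to a path to $v$ of length at most $Ce^f$. Along a path of finite length in $X(d)$, the function $f$ is bounded. Hence the vertices of the cells it meets lie in a bounded subset of $S$, and they are finite in number. Thus $X(d)$ is complete and the local isometry is a covering. It sends the arc dual to each side to an arc homotopic to the corresponding edge, and each cusp loop to the corresponding cusp loop. These arcs and loops carry the fundamental group. So the covering induces the natural isomorphism of fundamental groups, and it is an isometry.

\end{document}
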